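# A short existence proof for barycentric consensus dynamics in Wasserstein space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borghi, Herty and Stavitskiy proved the existence of solutions for a system of measure-valued agents that move along optimal plans towards their weighted Wasserstein barycenter. We give a proof of about one page. The conditions "the target is a barycenter" and "all plans are optimal" together amount to one scalar inequality, which is linear in the plans and therefore survives weak limits. No regularity theory, mollification or set-valued analysis is needed. The argument also gives subsequential convergence of the explicit Euler scheme without densities, and it extends to data without compact support.

## 1. The problem and the result

Let $\mathcal P_2$ be the space of probability measures on $\mathbb R^d$ with finite second moment, with the 2-Wasserstein distance $W$. Write $\langle f,\rho\rangle=\int f\,d\rho$ and $c(x,y)=|x-y|^2$.

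Fix a continuous weight $\lambda:\mathcal P_2\to(0,\infty)$. For $\boldsymbol\mu=(\mu^1,\dots,\mu^N)\in\mathcal P_2^N$ put

$$
F(\boldsymbol\mu,\nu)=\sum_{i=1}^N\lambda(\mu^i)\,W^2(\mu^i,\nu),
\qquad
m(\boldsymbol\mu)=\inf_{\nu\in\mathcal P_2}F(\boldsymbol\mu,\nu).
$$

A minimizer $\nu$ is a *barycenter* of $\boldsymbol\mu$. For a measure $\mu$ on $(\mathbb R^d)^N$ with marginals $\mu^i$, let $\mathcal V[\mu]$ be the set of position–velocity measures

$$
V=\bigotimes_{i=1}^N(x,y-x)_\#\gamma^i,
$$

where each $\gamma^i$ is an optimal plan from $\mu^i$ to a barycenter of $\boldsymbol\mu$. Following [BHS], a continuous curve solves the *measure differential inclusion* $\dot\mu_t\in\mathcal V[\mu_t]$ if, for every $\phi\in C_c^\infty((\mathbb R^d)^N)$ and almost every $t$,

$$
\frac d{dt}\langle\phi,\mu_t\rangle\in\Big\{\int v\cdot\nabla\phi(x)\,dV(x,v):V\in\mathcal V[\mu_t]\Big\}.
$$

**Theorem 1.** Let $T>0$, and let $\mu_0^1,\dots,\mu_0^N$ be supported in a compact convex set $K\subset\mathbb R^d$ of diameter $D$. There are $D$-Lipschitz curves $\mu^i:[0,T]\to\mathcal P(K)$ with these initial values, and Borel families $\nu_t\in\mathcal P(K)$ and $\gamma_t^i\in\mathcal P(K\times K)$, such that the following hold.

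**(a)** For almost every $t$, the measure $\nu_t$ is a barycenter of $\boldsymbol\mu_t$, and each $\gamma_t^i$ is an optimal plan from $\mu_t^i$ to $\nu_t$.

**(b)** For all $i$, all $t$ and all $\psi\in C^1(\mathbb R^d)$,

$$
\langle\psi,\mu_t^i\rangle-\langle\psi,\mu_0^i\rangle
=\int_0^t\!\!\int (y-x)\cdot\nabla\psi(x)\,d\gamma_s^i(x,y)\,ds. \tag{1}
$$

**(c)** The curve $\mu_t=\bigotimes_i\mu_t^i$ is $\sqrt N D$-Lipschitz and solves $\dot\mu_t\in\mathcal V[\mu_t]$. More precisely, put $V_t=\bigotimes_i(x,y-x)_\#\gamma_t^i$. Outside one null set of times, $V_t\in\mathcal V[\mu_t]$ and

$$
\frac d{dt}\langle\phi,\mu_t\rangle=\int v\cdot\nabla\phi(x)\,dV_t(x,v)
\qquad\text{for all }\phi\in C^1((\mathbb R^d)^N). \tag{2}
$$

### Previous results

The main theorem of Borghi, Herty and Stavitskiy [BHS, Theorem 4.1] states that the inclusion has a Lipschitz solution starting at $\bigotimes_i\mu_0^i$, for bounded continuous $\lambda>0$ and compactly supported $\mu_0^i$. Theorem 1 contains it: take $K$ to be the convex hull of the supports.

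Theirs is the only earlier proof I know. It has five stages:

1. Density bounds for an Euler scheme with bounded initial densities, using optimal maps and the Agueh–Carlier $L^\infty$ estimate for barycenters [AC].
2. Upper semicontinuity of $\mathcal V$, through multi-marginal transport.
3. A first limit, with several error estimates, which gives existence for bounded densities.
4. Closedness of the solution set, through Hausdorff quasimetrics.
5. Mollification of general data and a second limit.

The general existence theories that I know do not apply directly. They assume a continuous field [P], spatially regular velocities [BDF], dissipativity [CSS], or a pointwise velocity constraint [Av]. Here optimal plans can jump and split mass, Euler limits are not unique, and prescribing the target measure is not a pointwise constraint.

### What is new

The new element is the proof. It replaces the five stages by one limit passage in the scalar inequality (3) below. It treats all initial measures at once and uses no continuity property of $\mathcal V$. It also directly produces one barycenter common to all agents and one measurable velocity selection valid for all test functions.

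Section 3 draws two further new conclusions. The Euler scheme converges along subsequences without any density assumption, which answers the question in [BHS, Remark 4.2]. Existence also holds without compact support.

The individual devices are known. Exponentially parametrized geodesics and the product-rule argument of Step 4 appear in [BHS, Section 2.3 and Lemma 3.2]. Weak limits of time-dependent measures go back to Young [Y], and [Av] uses them for mean-field inclusions. Identifying a limit evolution by one integrated inequality is in the spirit of De Giorgi's approach to gradient flows (see [AGS]).

### Tools

The proof of Theorem 1 uses the Arzelà–Ascoli theorem, Weierstrass approximation in $C^1$ on compact sets, and the following textbook facts [AGS, Chapters 5–7].

- Optimal plans exist. For compact $K\subset\mathbb R^d$, the distance $W$ metrizes weak convergence on $\mathcal P(K)$.
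- The probability measures on a compact metric space form a weakly sequentially compact set.
- A measure on $[0,T]\times\mathbb R^n$ whose first marginal is Lebesgue measure has a disintegration $dt\otimes\sigma_t$. Here $(\sigma_t)$ is a Borel family of probability measures, unique for almost every $t$.

## 2. Proof of Theorem 1

**Step 0. Barycenters exist and $m$ is continuous.** The nearest-point projection $p$ onto $K$ satisfies $|x-p(y)|\le|x-y|$ for $x\in K$. Hence $F(\boldsymbol\mu,p_\#\nu)\le F(\boldsymbol\mu,\nu)$ for $\boldsymbol\mu\in\mathcal P(K)^N$, and the infimum defining $m$ may be taken over $\mathcal P(K)$. The function $F$ is uniformly continuous on the compact space $\mathcal P(K)^{N+1}$. So the infimum is attained in $\mathcal P(K)$, and $m$ is continuous on $\mathcal P(K)^N$.

**Step 1. Hold the targets fixed for a time $h$.** Fix $h>0$ and set $\boldsymbol\mu_0^h=\boldsymbol\mu_0$. At each time $r=0,h,2h,\dots$, choose a barycenter of $\boldsymbol\mu_r^h$ in $\mathcal P(K)$. For each $i$, choose a random pair $(X^i,Y^i)$ whose law is an optimal plan from $\mu_r^{i,h}$ to this barycenter. Define

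$$
X_t^i=Y^i+e^{-(t-r)}(X^i-Y^i),\qquad
\mu_t^{i,h}=\operatorname{Law}(X_t^i)\qquad(r\le t\le r+h),
$$

and let $\gamma_t^{i,h}=\operatorname{Law}(X_t^i,Y^i)$ for $r\le t<r+h$.

Then $X_t^i\in K$ and $\dot X_t^i=Y^i-X_t^i$. Thus $\mu^{i,h}$ is $D$-Lipschitz, and by the chain rule $(\mu^{i,h},\gamma^{i,h})$ satisfies (1) exactly. The first marginal of $\gamma_t^{i,h}$ is $\mu_t^{i,h}$, and the second does not depend on $i$. Finally, with $t_h=h\lfloor t/h\rfloor$,

$$
\sum_i\lambda(\mu_{t_h}^{i,h})\,\langle c,\gamma_t^{i,h}\rangle
=e^{-2(t-t_h)}\,m(\boldsymbol\mu_{t_h}^h)\le m(\boldsymbol\mu_{t_h}^h). \tag{3}
$$

**Step 2. Let $h\to0$.** By Arzelà–Ascoli and weak compactness, any sequence $h\to0$ has a subsequence along which, for each $i$,

$$
\mu^{i,h}\to\mu^i\ \text{ uniformly on }[0,T],
\qquad
dt\otimes\gamma_t^{i,h}\rightharpoonup dt\otimes\gamma_t^i\ \text{ on }[0,T]\times K\times K.
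$$

The second limit has this form because its time marginal is Lebesgue measure. The curves $\mu^i$ are $D$-Lipschitz and start at $\mu_0^i$.

Marginals pass to weak limits. So the $(t,x)$-marginal of $dt\otimes\gamma_t^i$ is $dt\otimes\mu_t^i$, and its $(t,y)$-marginal is a measure $dt\otimes\nu_t$ independent of $i$. By uniqueness of disintegration, $\gamma_t^i$ couples $\mu_t^i$ with $\nu_t$ for almost every $t$.

Equation (1) also passes to the limit. Indeed, the integrand $\mathbf 1_{[0,t]}(s)\,(y-x)\cdot\nabla\psi(x)$ is bounded, and it is continuous off the slice $\{s=t\}$, which the limit measure does not charge. This proves (b).

**Step 3. The limit is optimal.** By uniform continuity, $\lambda(\mu_{t_h}^{i,h})\to\lambda(\mu_t^i)$ and $m(\boldsymbol\mu_{t_h}^h)\to m(\boldsymbol\mu_t)$ uniformly in $t$. Also, $\lambda(\mu_t^i)\,c(x,y)$ is a continuous function of $(t,x,y)$. We may therefore integrate (3) and pass to the limit:

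$$
\int_0^T\sum_i\lambda(\mu_t^i)\,\langle c,\gamma_t^i\rangle\,dt\le\int_0^T m(\boldsymbol\mu_t)\,dt. \tag{4}
$$

On the other hand, the definitions of $W$ and $m$ give, for almost every $t$,

$$
\sum_i\lambda(\mu_t^i)\,\langle c,\gamma_t^i\rangle
\ \ge\ \sum_i\lambda(\mu_t^i)\,W^2(\mu_t^i,\nu_t)
\ \ge\ m(\boldsymbol\mu_t).
$$

By (4), both inequalities are equalities for almost every $t$. Since $\lambda>0$, the first equality says that every $\gamma_t^i$ is optimal. The second says that $\nu_t$ is a barycenter. This proves (a).

**Step 4. Take the product.** Products of couplings give $W^2(\mu_s,\mu_t)\le\sum_iW^2(\mu_s^i,\mu_t^i)$, so $\mu$ is $\sqrt ND$-Lipschitz. By (a), $V_t\in\mathcal V[\mu_t]$ for almost every $t$.

If $\phi(x)=\prod_i\psi_i(x_i)$, then (1) and the product rule give, for almost every $t$,

$$
\frac d{dt}\langle\phi,\mu_t\rangle
=\sum_i\Big(\prod_{j\ne i}\langle\psi_j,\mu_t^j\rangle\Big)\int(y-x)\cdot\nabla\psi_i(x)\,d\gamma_t^i
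=\int v\cdot\nabla\phi\,dV_t .
$$

Monomials are such products, and there are countably many of them. So, outside one null set of times, (2) holds for all polynomials. Both the difference quotients of $\langle\phi,\mu_t\rangle$ and the right side of (2) are linear in $\phi$ and bounded in absolute value by $\sqrt ND\max_{K^N}|\nabla\phi|$. Weierstrass approximation therefore extends (2), at the same times, to all $\phi\in C^1$. This proves (c). ∎

## 3. Further consequences

Nothing in this section is needed for Theorem 1.

### The Euler scheme

For $\tau\in(0,1)$, the scheme of [BHS, Remark 4.2] is

$$
\mu_{(0)}^i=\mu_0^i,\qquad
\mu_{(k+1)}^i=\big((1-\tau)x+\tau y\big)_\#\gamma_{(k)}^i,
$$

where the $\gamma_{(k)}^i$ are optimal plans from $\mu_{(k)}^i$ to a common barycenter of $\boldsymbol\mu_{(k)}$.

**Corollary 2.** Take compactly supported initial data, any sequence $\tau\to0$, and any choices of barycenters and plans. Along a subsequence, the curves $t\mapsto\boldsymbol\mu_{(\lfloor t/\tau\rfloor)}$ converge uniformly on $[0,T]$. Every such limit is a solution as in Theorem 1.

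*Proof.* In Step 0, $|x-p(y)|<|x-y|$ when $x\in K$ and $y\notin K$. Hence every barycenter lies in $\mathcal P(K)$, and all choices in the scheme are allowed in Step 1. With $h=-\log(1-\tau)$ and the same choices, $\boldsymbol\mu_{(k)}=\boldsymbol\mu_{kh}^h$. The curves $\mu^{i,h}$ are $D$-Lipschitz on $[0,\infty)$, and

$$
\sup_{t\le T}\big|h\lfloor t/\tau\rfloor-t\big|\le T(h/\tau-1)+h\longrightarrow0 .
$$

So the Euler curves and the curves $\boldsymbol\mu^h$ have the same limits, and Steps 2–4 apply. ∎

Passing to a subsequence is necessary. Take the example of [BHS, Remark 4.4]:

$$
\lambda=1,\qquad
\mu_0^1=\tfrac12(\delta_{(0,0)}+\delta_{(1,1)}),\qquad
\mu_0^2=\tfrac12(\delta_{(0,1)}+\delta_{(1,0)}).
$$

The scheme may pair the atoms vertically at every step, moving each pair towards its midpoint. It may equally pair them horizontally at every step. The two limits differ, and one can alternate between the two choices along a sequence $\tau\to0$.

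### Bounded densities

The absolutely continuous case [BHS, Theorem 3.5], on which the original proof rests, now follows from the general one.

**Corollary 3.** If $\mu_0^i\le M\mathcal L^d$, where $\mathcal L^d$ is Lebesgue measure, then the solution constructed above satisfies $\mu_t^i\le Me^{d\cdot t}\mathcal L^d$ for all $t$.

*Proof.* We use the classical monotonicity argument for displacement interpolation [M]. Any two points $(x,y)$, $(x',y')$ in the support of an optimal plan satisfy $(x-x')\cdot(y-y')\ge0$ [AGS, Chapter 6].

In Step 1 put $a=e^{-(t-r)}$ and $z=ax+(1-a)y$. Monotonicity gives $|z-z'|\ge a|x-x'|$. So $X^i=g(X_t^i)$ for a $1/a$-Lipschitz map $g$ on $Z=\operatorname{supp}\mu_t^{i,h}$. For compact $A$ it follows that

$$
\mu_t^{i,h}(A)\le\mu_r^{i,h}\big(g(A\cap Z)\big),
\qquad
\mathcal L^d\big(g(A\cap Z)\big)\le a^{-d}\mathcal L^d(A).
$$

Induction over the time steps gives $\mu_t^{i,h}\le Me^{d\cdot t}\mathcal L^d$, and this bound passes to weak limits. ∎

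### Data without compact support

**Theorem 4.** Theorem 1 holds for arbitrary $\mu_0^i\in\mathcal P_2$, with measures of finite second moment in place of measures on $K$ and $K\times K$, with test functions in $C_c^1$, and with $D=2\max_i\langle|x|^2,\mu_0^i\rangle^{1/2}$.

The proof replaces $\mathcal P(K)$ by a compact set defined by convex moments. Convex moments are used for discrete-time consensus in [JJ], and superquadratic moments are used for compactness in [Av].

*Proof.* By the de la Vallée Poussin criterion, there is a convex nondecreasing $G:[0,\infty)\to[0,\infty)$ with $G(u)/u\to\infty$ and $C:=\max_i\langle G(|x|^2),\mu_0^i\rangle<\infty$. Put

$$
\mathcal K=\big\{\rho\in\mathcal P_2:\ \langle G(|x|^2),\rho\rangle\le C,\ \ \langle|x|^2,\rho\rangle\le D^2/4\big\}.
$$

This set is closed and has uniformly integrable second moments, so it is $W$-compact [AGS, Proposition 7.1.5]. Both integrands are convex. Hence a convex combination of random vectors with laws in $\mathcal K$ again has its law in $\mathcal K$. We repeat Section 2 with $\mathcal K$ in place of $\mathcal P(K)$.

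*Step 0.* Given $\boldsymbol\mu\in\mathcal K^N$ and $\nu\in\mathcal P_2$, glue optimal plans along their common marginal $\nu$. This gives $(X^1,\dots,X^N,Y)$ with each $(X^i,Y)$ optimal between $\mu^i$ and $\nu$. The weighted mean $B=\sum_i\lambda(\mu^i)X^i/\sum_i\lambda(\mu^i)$ has its law in $\mathcal K$, and

$$
F(\boldsymbol\mu,\operatorname{Law}B)\le\mathbb E\sum_i\lambda(\mu^i)|X^i-B|^2\le\mathbb E\sum_i\lambda(\mu^i)|X^i-Y|^2=F(\boldsymbol\mu,\nu).
$$

As before, a barycenter exists in $\mathcal K$, and $m$ is continuous on $\mathcal K^N$.

*Step 1.* Each $X_t^i$ is a convex combination of $X^i$ and $Y^i$, so the curves stay in $\mathcal K$. They are $D$-Lipschitz because $\|X^i-Y^i\|_{L^2}\le D$.

*Steps 2 and 3.* Both marginals of $\gamma_t^{i,h}$ lie in $\mathcal K$. So the measures $dt\otimes\gamma_t^{i,h}$ are tight, and $|x|^2+|y|^2$ is uniformly integrable with respect to them. Prokhorov's theorem provides the subsequence, and the limit plans have finite second moments for almost every $t$. All integrands in Steps 2 and 3 grow at most quadratically, so the same limit passages are valid.

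*Step 4.* Fix $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near the origin. Replace the monomials by their multiples by $\prod_i\chi(x_i/n)$, for $n\ge1$. These are countably many product functions, and their span is dense in $C_c^1$ for the norm $\|\nabla\phi\|_\infty$. The difference quotients are bounded by $\sqrt ND\|\nabla\phi\|_\infty$. The right side of (2) is bounded by $\|\nabla\phi\|_\infty\int|v|\,dV_t$, which is finite for almost every $t$. So (2) extends as before. ∎
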